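\documentclass[preprint,nofootinbib,amsmath,amssymb,aps,physrev]{revtex4-2}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\F}{\mathbb F}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Kl}{\operatorname{Kl}}

\begin{document}
\title{Exact Results on the Magic Landscape of Two Qutrits and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At fixed entanglement, the magic of a bipartite pure state lies between two Pareto frontiers. For two qutrits both frontiers were recently mapped with the help of numerical optimization, which led to the conjecture that the maximal magic of two qudits of prime dimension $d$ is $\ln[d^4/(2d^2-1)]$. We study this landscape analytically. For the lower two-qutrit frontier, we prove that the Schmidt state minimizes the stabilizer R\'enyi entropy $M_2$ for every Schmidt spectrum, which settles the qutrit case of the Schmidt-attainment conjecture. For the upper frontier, we show for every odd prime $d$ that the conjectured value is a strict local maximum, attained at cubic-phase states. Their Hessian is given exactly by Kloosterman sums, and they are optimal within a ball whose radius does not depend on $d$. We classify all two-qutrit fiducial states for mutually unbiased bases: they form one Clifford orbit of $233\,280$ states, with exactly eighteen Schmidt spectra. For two ququints we construct four new inequivalent spectra with $M_2=\ln(625/49)$, raising the known number from six to ten. Global optimality of the conjectured value is not proved here and remains open, even for $d=3$.
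\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Entanglement and magic obstruct classical simulation in different ways, and it is natural to ask how much of one is compatible with a given amount of the other. Local unitaries preserve the Schmidt spectrum $\boldsymbol\lambda$ of a bipartite pure state, but they change its stabilizer R\'enyi entropy $M_2$~\cite{Leone}. The extreme values they can produce define the Pareto frontiers $M_2^{(\min)}(\boldsymbol\lambda)$ and $M_2^{(\max)}(\boldsymbol\lambda)$.

The lower frontier is also called non-local magic. It is known for two qubits~\cite{Qian}, and Sierant determined it for multi-qubit states of Schmidt rank at most six and for staircase spectra~\cite{Sierant}. Those results concern the qubit Pauli group and do not cover qutrits. Busoni \emph{et al.}~\cite{Busoni} conjectured that in prime local dimension the minimum is attained by a Schmidt state, and supported the resulting qutrit formula numerically.

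For the upper frontier, the general bound $M_2\le\ln[(d^2+1)/2]$ of Refs.~\cite{Wang,Cuffaro} appears not to be tight. Following the two-qubit study of Ref.~\cite{Liu}, Knipfer, Roman, Matcheva and Matchev~\cite{Knipfer} numerically located eighteen maxima for two qutrits and six inequivalent maxima for two ququints. All of them are fiducial states for mutually unbiased bases (MUBs), which suggested that
\begin{equation}
\max M_2=\ln\frac{d^4}{2d^2-1}
\label{eq:conj}
\end{equation}
for every prime $d$. MUB fiducial states are known to exist for every odd $d$~\cite{Alltop,KR,Damski} and to maximize magic among states with equimodular amplitudes~\cite{Feng,Damski}. This does not make them local maxima among all states. For a single qutrit, for example, eq.~(\ref{eq:hessian}) below shows that they are saddle points.

The paper is organized around the following results.
\begin{itemize}
\item After fixing notation in Section~\ref{sec:notation}, we prove in Section~\ref{sec:lower} that the conjectured formula for the lower two-qutrit frontier is exact on the whole Schmidt simplex.
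\item In Section~\ref{sec:upper} we classify all two-qutrit MUB fiducial states and show that they have exactly the eighteen spectra of Ref.~\cite{Knipfer}. We also prove $M_2\le\ln(81/17)$ outside an explicit window of concurrence.
\item In Section~\ref{sec:general} we prove, for all odd primes at once, that the value~(\ref{eq:conj}) is a strict local maximum, with an explicit radius of optimality. The result holds for any number $n\ge2$ of qudits.
\item In Section~\ref{sec:ququints} we show that the list of six ququint spectra in Ref.~\cite{Knipfer} is incomplete, by constructing four more.
\end{itemize}
Section~\ref{sec:conclusions} states what remains open. An elementary inequality needed for the lower frontier is proved in Appendix~\ref{app}. No step relies on numerical optimization.

\section{Conventions and Notations}
\label{sec:notation}

\subsection{Magic and Entanglement}

Let $d$ be an odd prime, $D=d^n$ and $\omega=e^{2\pi i/d}$. The $D^2$ Pauli strings $P_a$ are products of the shift and clock operators $X$ and $Z$. They satisfy
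\begin{equation}
\sum_a|\Tr(P_aO)|^2=D\,\Tr(O^\dagger O)
\label{eq:parseval}
\end{equation}
for every operator $O$. The magic is $M_2=-\ln\Pi_2$, where
\begin{equation}
\Pi_2(\psi)=\frac1D\sum_a|\langle\psi|P_a|\psi\rangle|^4
\end{equation}
is invariant under Clifford unitaries. We also use this expression for unnormalized vectors, for which eq.~(\ref{eq:parseval}) gives $\Pi_2(\psi)\le\|\psi\|^8$.

A two-qudit state is identified with its amplitude matrix $A$, and the $\lambda_i$ are the eigenvalues of $AA^\dagger$. We write $e_k$ for their elementary symmetric polynomials. For qutrits, the I-concurrence $C$ and the G-concurrence $G$ are defined by $C^2=3e_2$ and $G^3=27e_3$.

\subsection{Magic as a Sum over Cubes}

Regard $\psi$ as a function on $\F_d^n$ and define
\begin{equation}
T_\psi(h,k)=\sum_x\psi(x)\,\bar\psi(x+h)\,\bar\psi(x+k)\,\psi(x+h+k).
\end{equation}
At fixed $h$, this is the Fourier transform of $b\mapsto|\langle\psi|X^hZ^b|\psi\rangle|^2$. Parseval's identity therefore gives
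\begin{equation}
\Pi_2(\psi)=\sum_{h,k}|T_\psi(h,k)|^2
=\sum_{x,h_1,h_2,h_3}\ \prod_{v\in\{0,1\}^3}\psi^{(v)}(x+v\cdot h),
\label{eq:cube}
\end{equation}
where $\psi^{(v)}$ is $\psi$ if $v$ has even weight and $\bar\psi$ otherwise. This is the known identification of $\Pi_2$ with the eighth power of the Gowers $U^3$ norm; see, e.g., Ref.~\cite{AD}. If eight different functions $\psi_v$ are placed at the vertices, the Gowers--Cauchy--Schwarz inequality~\cite{Gowers} states that
\begin{equation}
\Bigl|\sum_{x,h}\prod_v\psi_v^{(v)}(x+v\cdot h)\Bigr|
\le\prod_v\Pi_2(\psi_v)^{1/8}\le\prod_v\|\psi_v\|.
\label{eq:GCS}
\end{equation}
For a non-negative function $g=(g_0,g_1,g_2)$ on $\F_3$, the nine values of $T_g$ are
\begin{equation}
T_g(0,0)=\sum_ig_i^4,\quad
T_g(\pm1,0)=T_g(0,\pm1)=\sum_{i<j}g_i^2g_j^2,\quad
T_g(\pm1,\pm1)=g_0g_1g_2\sum_ig_i .
\label{eq:T3}
\end{equation}

\subsection{MUB Fiducial States and Cubic States}

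We call $\psi$ a \emph{MUB fiducial state} if there is a maximal commuting set $L$ of Pauli strings such that $|\langle\psi|P_a|\psi\rangle|^2$ equals $1/D$ outside $L$ and vanishes on $L\setminus\{1\}$. Its Pauli orbit then consists of $D$ mutually unbiased bases, and
\begin{equation}
\Pi_2(\psi)=\Pi_*\equiv\frac{2D-1}{D^2}.
\end{equation}
For $n=2$ this is the value~(\ref{eq:conj}). When $L$ is the set of diagonal strings, the definition says that $|\psi|$ is constant and $T_\psi(h,k)=0$ for all $h,k\ne0$.

Identify $\F_d^n$ with the field $\F_D$, with trace $\tr$. A \emph{cubic state} is a normalized $\psi$ of constant modulus such that, for some $\alpha\ne0$,
\begin{equation}
\prod_v\psi^{(v)}(x+v\cdot h)=D^{-4}\,\omega^{\tr(\alpha h_1h_2h_3)} .
\label{eq:cubic}
\end{equation}
For $d\ge5$ the Alltop states $D^{-1/2}\omega^{\tr(\beta x^3)}$ with $\beta\neq0$ are examples~\cite{Alltop,KR}. For $d=3$ one multiplies powers of the phases $e^{2\pi ix_j^3/9}$, $\omega^{x_j^2x_k}$ and $\omega^{x_jx_kx_l}$, whose third differences span all symmetric trilinear forms (compare Ref.~\cite{Damski}). Multiplication by a quadratic phase preserves eq.~(\ref{eq:cubic}).

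For $h,k\ne0$, eq.~(\ref{eq:cubic}) makes the summand of $T_\psi(h,k)$ proportional to a non-trivial character of $x$. Every cubic state is therefore a MUB fiducial state.

\section{Results for Two-Qutrit States}

\subsection{The Lower Pareto Frontier: Optimality of the Schmidt State}
\label{sec:lower}

\textbf{Result 1.} \emph{For every two-qutrit Schmidt spectrum, $M_2$ is minimized by the state $\sum_i\sqrt{\lambda_i}\,|ii\rangle$. Consequently}
\begin{equation}
M_2^{(\min)}(\boldsymbol\lambda)=-\ln\Bigl[(1-2e_2)^2+4e_2^2+4e_3\bigl(\sqrt{\lambda_0}+\sqrt{\lambda_1}+\sqrt{\lambda_2}\bigr)^2\Bigr].
\label{eq:lower}
\end{equation}

A SUM gate maps the Schmidt state to $\bigl(\sum_i\sqrt{\lambda_i}\,|i\rangle\bigr)|0\rangle$, so its magic follows from eq.~(\ref{eq:T3}) and equals the right-hand side of eq.~(\ref{eq:lower}). This expression is due to Ref.~\cite{Busoni}. What has to be proved is that $\Pi_2(A)\le\Pi_2(\Sigma)$ whenever $A=U\Sigma V^\dagger$ with $\Sigma\ge0$ diagonal.

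\subsubsection{Reduction to positive matrices}

We first replace the two unitaries by one, as Sierant did for qubits~\cite{Sierant}. Transposition permutes the single-qutrit Pauli operators up to phases, so
\begin{equation}
9\,\Pi_2(A)=\sum_{a,b}|\Tr(A^\dagger P_aAP_b^\dagger)|^4=\Tr(F_UF_V),
\qquad
F_U=\sum_a\bigl(|O_a^U\rangle\langle O_a^U|\bigr)^{\otimes2}.
\end{equation}
Here $O_a^U=\Sigma^{1/2}U^\dagger P_aU\Sigma^{1/2}$ is viewed as a vector in Hilbert--Schmidt space. The Cauchy--Schwarz inequality gives
\begin{equation}
\Pi_2(A)^2\le\Pi_2(U\Sigma U^\dagger)\,\Pi_2(V\Sigma V^\dagger).
\end{equation}
It is thus enough to treat $A\ge0$.

\subsubsection{Expansion in the Bell basis}

Let $W_{j,b}=\omega^{-jb}X^jZ^b$, so that $W_u^\dagger=W_{-u}$, and write
\begin{equation}
A=\frac1{\sqrt3}\sum_{j,b}f_j(b)\,W_{j,b}.
\end{equation}
The passage to the Bell basis is a Clifford transformation, so $\Pi_2(A)=\Pi_2(f)$. Hermiticity gives $f_0=(t,z,\bar z)$ with $t$ real, and $f_2(b)=\bar f_1(-b)$.

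Conjugating $A$ by a single-qutrit Clifford unitary, we arrange that $|z|\ge|f_1(b)|$ for all $b$. If $z=0$, then $A$ is proportional to the identity and there is nothing to prove. Otherwise we rescale $A$ so that $|z|=1$, and set
\begin{equation}
\epsilon=\|f_1\|^2\le3,\qquad R=1+\epsilon,\qquad \nu^2=\|f_0\|^2=t^2+2 .
\end{equation}

The eigenvalues of $A$ are $(t+y)/\sqrt3$, where $y$ runs over the roots of a polynomial $p(y)=y^3-3Ry-2J$. The diagonal entries of $A$ are obtained in the same way from $p_0(y)=y^3-3y-2J_0$, with $J_0=\re z^3$. Define
\begin{equation}
H=tR+2J,\qquad H_0=t+2J_0 .
\end{equation}
The Bell coefficients of $\Sigma$ vanish for $j\ne0$. For $j=0$ they are $(t,z',\bar z')$, with $|z'|^2=R$ and $\re z'^3=J$. Equation~(\ref{eq:cube}) then gives
\begin{align}
\Pi_2(\Sigma)&=(t^4+2R^2)^2+4(2t^2R+R^2)^2+4t^2H^2\nonumber\\
&=t^8+20t^4R^2+16t^2R^3+8R^4+4t^2H^2 .
\label{eq:Phi}
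\end{align}
The same formula, with $(R,H)$ replaced by $(1,H_0)$, gives $\Pi_2(f_0)$.

Positivity of $A$ imposes the constraints
\begin{subequations}
\label{eq:constraints}
\begin{align}
&t\ge\sqrt R,\qquad H\ge t(4R-t^2),\qquad H\ge0,\qquad 0\le H_0\le t+2,\label{eq:c1}\\
&H\ge H_0+(t-6)\epsilon .\label{eq:c2}
\end{align}
\end{subequations}
The first two express the non-negativity of the elementary symmetric polynomials of the eigenvalues. Since $J\ge-R^{3/2}$, we also have $H\ge R(t-2\sqrt R)$. One of these two lower bounds on $H$ is always non-negative, so $H\ge0$. The same argument for the diagonal part of $A$ gives $H_0\ge0$, and $J_0\le1$ gives $H_0\le t+2$.

Equation~(\ref{eq:c2}) is equivalent to $J\ge J_0-3\epsilon$. To prove it, let $y_*$ be the largest root of $p$. No diagonal entry exceeds the largest eigenvalue, so
\begin{equation}
0\le p_0(y_*)=3\epsilon y_*+2(J-J_0).
\end{equation}
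This is sufficient when $y_*\le2$. When $y_*>2$, we use that the middle root of $p$ is at most $\sqrt R\le2$. Then $p(2)\le0$, which reads $J\ge1-3\epsilon$.

\subsubsection{Bounding the off-diagonal contributions}

We sort the cubes in eq.~(\ref{eq:cube}) for $f$ by their projection onto the coordinate $j$. There are $81$ projected cubes. The number with a given count of vertices at $j\ne0$ is read off from eq.~(\ref{eq:T3}) for $g=(1,s,s)$:
\begin{equation}
\Pi_2(g)=1+24s^4+16s^5+32s^6+8s^8 .
\end{equation}
The trivial projection contributes $\Pi_2(f_0)$. By eq.~(\ref{eq:GCS}), the last three classes contribute at most
\begin{equation}
16\nu^3\epsilon^{5/2}+32\nu^2\epsilon^3+8\epsilon^4 .
\end{equation}

The remaining $24$ projections need a sharper estimate. In each of them, the four vertices with $j=0$ form a face or a diagonal plane of the cube, and $j$ is constant along one edge direction. Take moduli and pair the vertices along that direction, using $F_j(b)=|f_j(b)f_j(b+k)|$. Since $|\hat F_2|=|\hat F_1|$, a Fourier transform in $b$ bounds each of the $24$ terms by
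\begin{equation}
\frac13\sum_{k,\xi}|\hat F_0(\xi)|^2|\hat F_1(\xi)|^2=\sum_{h,k}T_{|f_0|}(h,k)\,T_{|f_1|}(h,k).
\label{eq:face}
\end{equation}
Let $\sigma=T_{|f_1|}(1,0)$. Equation~(\ref{eq:T3}) shows that
\begin{equation}
T_{|f_1|}(1,1)\le\sigma\le\epsilon^2/3,\qquad T_{|f_1|}(0,0)=\epsilon^2-2\sigma\le\epsilon ,
\end{equation}
where the last step uses $|f_1|\le1$. Hence eq.~(\ref{eq:face}) is at most
\begin{equation}
\Theta=t^4(\epsilon^2-2\sigma)+2\epsilon^2+4\sigma(3t^2+2t).
\end{equation}
We shall use two consequences,
\begin{equation}
24\,\Theta\le24t^4\epsilon+(96t^2+64t+48)\epsilon^2,
\qquad
\Theta\le(t^4+13)\epsilon^2 .
\label{eq:Theta}
\end{equation}
The second holds because $6t^2+4t-t^4\le7t^2-t^4+4\le65/4$.

Subtracting all these contributions from eq.~(\ref{eq:Phi}), and writing $K=\nu^2\epsilon+\nu^3\sqrt\epsilon$, we obtain
\begin{align}
\Delta\equiv\Pi_2(\Sigma)-\Pi_2(A)\ge{}&(40t^4+48t^2+32)\,\epsilon+(20t^4+48t^2+48-16K)\,\epsilon^2\nonumber\\
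&+4t^2(H^2-H_0^2)-24\,\Theta .
\label{eq:gap}
\end{align}
If $\epsilon=0$, then $A$ is diagonal and $\Delta=0$. Appendix~\ref{app} shows that for $\epsilon>0$, eqs.~(\ref{eq:constraints}) and (\ref{eq:Theta}) make the right-hand side strictly positive. This proves Result~1. In particular, the largest non-local magic of two qutrits is exactly $\ln2$, the value inferred in Refs.~\cite{Busoni,Knipfer} from the conjectured formula.

\subsection{The Upper Pareto Frontier: The Eighteen Maxima}
\label{sec:upper}

\textbf{Result 2.} \emph{The two-qutrit MUB fiducial states form a single Clifford orbit of $233\,280$ states. Their Schmidt spectra are exactly those with}
\begin{equation}
(C^2,G^3)=\bigl(\tfrac23,\tfrac13\bigr),\quad\bigl(\tfrac23,0\bigr),\quad\bigl(\tfrac59,\tfrac19\bigr).
\label{eq:spectra}
\end{equation}

With permutations of the $\lambda_i$, these are the eighteen points found in Ref.~\cite{Knipfer}. Since the orbit contains the cubic states, Result~3 below shows that all of its states are strict local maxima of $M_2$.

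\subsubsection{Classification of the fiducial states}

After a Clifford transformation, $L$ consists of the diagonal strings, and $\psi=f/3$ with $|f|=1$. Let $y_1,\dots,y_4$ represent the four directions in $\F_3^2$, let $y_0=0$, and define the line products
\begin{equation}
g_i(x)=f(x-y_i)\,f(x)\,f(x+y_i).
\end{equation}
Substituting $h=y+y'$ and $k=y-y'$ in $T_\psi$, we see that $\psi$ is a MUB fiducial state if and only if $g_0,\dots,g_4$ are pairwise orthogonal. Since the four lines through $x$ cover the plane,
\begin{equation}
g_1g_2g_3g_4=g_0\prod_xf(x).
\label{eq:lines}
\end{equation}

For $i\ge1$, the function $g_i$ is constant along $y_i$, so its Fourier transform is supported on the line $y_i^\perp$. These four lines meet only at the origin. Orthogonality therefore allows at most one of $g_1,\dots,g_4$ to have non-zero mean. Say that $g_2,g_3,g_4$ have mean zero. Three unit complex numbers with zero sum form an equilateral triangle, so
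\begin{equation}
g_i(x)\propto\omega^{\xi_i\cdot x},\qquad 0\ne\xi_i\in y_i^\perp,\qquad i=2,3,4 .
\end{equation}

By eq.~(\ref{eq:lines}), $g_0\perp g_1$ means $\xi_2+\xi_3+\xi_4\ne0$. As $\xi_4=\pm\xi_2\pm\xi_3$, we can relabel so that $\xi_4=\xi_2+\xi_3$. The conditions $g_0\perp g_2$ and $g_0\perp g_3$ then say that $\hat g_1$ vanishes at $\pm(\xi_2-\xi_3)$. These are the two non-zero points of $y_1^\perp$, so $g_1$ is constant.

Each solution thus determines an unordered basis $\{\xi_2,\xi_3\}$. There are $24$ such bases, and the Clifford subgroup $GL_2(\F_3)$ permutes them transitively. Since cubic states exist, all $24$ occur.

Let $r$ be the ratio of two solutions with the same basis. Its four line products are constants, and their cubes all equal $\prod_xr(x)$. A quadratic phase $\omega^{Q}$ multiplies the $i$th constant by $\omega^{2Q(y_i)}$. The vectors $(Q(y_i))_i$, together with $(1,1,1,1)$, span $\F_3^4$. A quadratic phase and a global phase therefore make all four constants equal to $1$. Equation~(\ref{eq:lines}) now gives $r=\omega^{F}$, where $F$ sums to zero on every line and is hence affine.

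Each basis consequently accounts for exactly $3^5$ states, all related by diagonal Clifford gates. There are $40$ choices of $L$, so the orbit contains $40\cdot24\cdot3^5=233\,280$ states.

\subsubsection{The Schmidt spectra}

Up to local Clifford unitaries, $L$ stabilizes either the computational basis or the Bell basis. The amplitudes in that basis are $f/3$, with $f$ as classified above. In particular $|\sum_xg_1|=9$, while the other four $g_i$ sum to zero.

In the first case, six of the eight non-trivial Pauli operators on one qutrit lie outside $L$. Thus $\sum_i\lambda_i^2=(1+6/9)/3$ and $C^2=2/3$. The rule of Sarrus gives $\det A=\frac1{81}\sum_x(g_+-g_-)$, where $g_\pm$ belong to the directions $(1,\pm1)$. Hence $|\det A|$ is $1/9$ or $0$, according to whether or not $y_1$ is one of these directions. Both possibilities occur, and they give $G^3=1/3$ and $G^3=0$.

In the second case, all eight operators lie outside $L$, and $C^2=5/9$. Newton's identities give
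\begin{equation}
\det\sum_uc(u)W_u=\sum_uc(u)^3-3\sum_{\text{lines }\ell}\ \prod_{u\in\ell}c(u),
\end{equation}
where $\ell$ runs over the twelve affine lines of $\F_3^2$. For $c=3^{-3/2}f$ this has modulus $3^{-5/2}$, so $G^3=1/9$. This completes the proof of Result~2.

\subsubsection{A bound on the whole frontier}

The same separation into local and non-local strings bounds the frontier everywhere. For any state, the squared expectation values of the eight non-trivial operators on either qutrit sum to $2-2C^2$. By eq.~(\ref{eq:parseval}), those of the $64$ non-local strings sum to $4+4C^2$. Applying the Cauchy--Schwarz inequality to each group gives
\begin{equation}
M_2^{(\max)}(\boldsymbol\lambda)\le\ln\frac{9}{1+(1-C^2)^2+\frac14(1+C^2)^2}.
\end{equation}
This proves $M_2\le\ln(81/17)$ for all states with $C^2\le1/3$ or $C^2\ge13/15$.

\section{Generalization Beyond Qutrits}
\label{sec:general}

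\textbf{Result 3.} \emph{Let $d$ be an odd prime and $n\ge2$, and let $\psi$ be a Clifford image of a cubic state. If $\phi\perp\psi$ and $0<\|\phi\|\le1/400$, then}
\begin{equation}
M_2\Bigl(\frac{\psi+\phi}{\|\psi+\phi\|}\Bigr)<M_2(\psi)=\ln\frac{D^2}{2D-1}.
\end{equation}

For $n=2$, this establishes the conjectured bound~(\ref{eq:conj}) on a ball of fixed radius around each such state, for every odd prime. We have not tried to optimize the radius.

\subsection{The Exact Hessian}

By Clifford invariance we may take $\psi$ to be cubic. Write $\theta=\|\phi\|$ and
\begin{equation}
\phi(x)=\psi(x)\sum_{k\ne0}w_k\,\omega^{\tr(kx)},\qquad\sum_k|w_k|^2=\theta^2 .
\end{equation}
The mode $k=0$ is absent because $\phi\perp\psi$. We need to show that
\begin{equation}
\mathcal F=D\bigl[\Pi_2(\psi+\phi)-\Pi_*(1+\theta^2)^4\bigr]
\end{equation}
is positive.

Insert $\psi+\phi$ into eq.~(\ref{eq:cube}) and use eq.~(\ref{eq:cubic}). The terms linear in $\phi$ vanish on summing over $x$. The quadratic terms are labeled by pairs of vertices $v,v'$. Each pair carries the factor
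\begin{equation}
D^{-3}\sum_{h_1,h_2,h_3}\omega^{\tr[\alpha h_1h_2h_3+k\,(v-v')\cdot h]} .
\end{equation}
Summing over one $h_i$ with $v_i\ne v_i'$ fixes the product of the other two, and there are three cases.
\begin{itemize}
\item Each of the $12$ edges gives $(D-1)/D^2$, multiplying $|w_k|^2$.
\item Each of the $12$ face diagonals gives $-1/D^2$. Six multiply $w_kw_{-k}$ and six multiply its complex conjugate.
\item Each of the $4$ body diagonals gives $\Kl(k^3/\alpha)/D^2$, multiplying $|w_k|^2$. Here $\Kl(b)=\sum_{x\ne0}\omega^{\tr(x+b/x)}$ is the Kloosterman sum over $\F_D$.
\end{itemize}
After subtracting $4D\Pi_*\theta^2$, the quadratic part of $\mathcal F$ is
\begin{equation}
\mathcal Q=\frac4D\sum_{k\ne0}\Bigl[\bigl(D-2+\Kl(k^3/\alpha)\bigr)|w_k|^2-3\re(w_kw_{-k})\Bigr].
\label{eq:hessian}
\end{equation}

Since $n\ge2$, either $D=9$ or $D\ge25$. For $D\ge25$, Weil's bound $|\Kl(b)|\le2\sqrt D$ for $b\ne0$~\cite{Weil} gives
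\begin{equation}
\mathcal Q\ge\frac4D\bigl(D-5-2\sqrt D\bigr)\theta^2\ge1.6\,\theta^2 .
\end{equation}
For $\F_9=\F_3(i)$, the pair $(\Kl(b),\Kl(-b))$ equals $(5,2)$ for $b=1$, $(-1,-1)$ for $b=i$, and $(-4,2)$ for $b=1\pm i$. The form $\mathcal Q$ splits into the blocks
\begin{equation}
\frac49\begin{pmatrix}7+\Kl(b)&-3\\-3&7+\Kl(-b)\end{pmatrix},
\end{equation}
whose smallest eigenvalue is $\frac49(6-3\sqrt2)>0.78$. In all cases, therefore, $\mathcal Q\ge0.78\,\theta^2$.

\subsection{A Uniform Radius of Optimality}

For $P_a\ne1$, write $\langle\psi+\phi|P_a|\psi+\phi\rangle=\chi_0+\chi_1+\chi_2$, where $\chi_m$ has order $m$ in $\phi$. Then $|\chi_0|^2\le1/D$, and
\begin{equation}
\sum_a|\chi_1|^2=2D\theta^2,\qquad\sum_a|\chi_2|^2\le D\theta^4,\qquad\sum_a|\chi_1|^4\le32\theta^4 .
\label{eq:norms}
\end{equation}
The first two relations follow from eq.~(\ref{eq:parseval}). The third follows from
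\begin{equation}
\sum_a|\langle\psi|P_a|\phi\rangle|^4=\sum_a|\langle\psi|P_a|\psi\rangle|^2|\langle\phi|P_a|\phi\rangle|^2\le2\theta^4 .
\end{equation}
The equality here is Parseval's identity for the function $a\mapsto\Tr(|\psi\rangle\langle\psi|P_a|\phi\rangle\langle\phi|P_a^\dagger)$.

With $\xi=\chi_1+\chi_2$ and $\rho=\re(\bar\chi_0\xi)$, we have
\begin{equation}
|\chi_0+\xi|^4=|\chi_0|^4+4|\chi_0|^2\rho+\bigl(2|\chi_0|^2|\xi|^2+4\rho^2\bigr)+\bigl(4|\xi|^2\rho+|\xi|^4\bigr).
\end{equation}
Beyond second order in $\phi$, the first bracket is at least $-12|\chi_0|^2|\chi_1||\chi_2|$. If $|\chi_2|\le|\chi_1|$, the second bracket is at least $-32|\chi_0||\chi_1|^3$. Otherwise it is at least $-4|\chi_0|^2|\xi|^2\ge-16|\chi_0|^2|\chi_2|^2$.

We sum these bounds over $a$, using eq.~(\ref{eq:norms}) and the Cauchy--Schwarz inequality. The higher-order terms of $(1+\theta^2)^4$, including the contribution of $P_a=1$, cost at most $7\theta^4$. For $\theta\le1/400$ we obtain
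\begin{equation}
\mathcal F\ge\mathcal Q-(12\sqrt2+256)\theta^3-23\theta^4\ge(0.78-274\,\theta)\,\theta^2\ge0.09\,\theta^2 .
\end{equation}
This proves Result~3.

\subsection{New Maxima for Two Ququints}
\label{sec:ququints}

\textbf{Result 4.} \emph{Two ququints have strict local maxima with $M_2=\ln(625/49)$ whose Schmidt spectra satisfy}
\begin{equation}
e_2=\frac{38}{125},\qquad 3125\,e_3\in\bigl\{105\pm5\sqrt5,\ 110\pm2\sqrt5\bigr\}.
\label{eq:new}
\end{equation}
\emph{All four values occur.}

Of the six spectra in Ref.~\cite{Knipfer}, two have $e_2=8/25$. The other four have $3125\,e_3=(195\pm15\sqrt5)/2$ or $95\pm2\sqrt5$. The spectra~(\ref{eq:new}) are therefore new, and there are at least ten inequivalent ones in all.

To construct them, consider
\begin{equation}
A_\kappa=5^{-3/2}\sum_{u,v\in\F_5}\omega^{uv(u+v)+\kappa uv}X^uZ^v .
\end{equation}
In $\F_{25}=\F_5(\zeta)$ with $\zeta^2+\zeta+1=0$, one has $\tr[(\zeta-\zeta^2)(u-\zeta v)^3]=9uv(u+v)$. So $A_\kappa$ is a cubic state in the Bell basis, and Result~3 applies.

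The sum over $v$ is a Gauss sum. With $u=x-y$ and the Legendre symbol $\eta$, it gives
\begin{equation}
5(A_\kappa)_{xy}=
\begin{cases}
\eta(u)\,\omega^{(u^2+\kappa u+y)^2/u},&u\ne0,\\
\sqrt5\,\delta_{y0},&u=0.
\end{cases}
\end{equation}
Let $B_0=5A_0$, and let $B_3$ be $5A_3$ with the local phases $\omega^{x^2-y^2}$ removed:
\begin{equation}
B_3=\begin{pmatrix}
\sqrt5&1&-\omega^4&-\omega&1\\
1&0&\omega^3&-1&-\omega^3\\
-\omega&\omega^2&0&\omega^4&-1\\
-\omega^4&-1&\omega&0&\omega^3\\
1&-\omega^2&-1&\omega^2&0
\end{pmatrix},\quad
B_0=\begin{pmatrix}
\sqrt5&\omega&-\omega^2&-\omega^2&1\\
\omega&0&\omega&-\omega^3&-\omega^2\\
-\omega^3&\omega^4&0&\omega^4&-\omega^3\\
-\omega^2&-1&\omega^4&0&1\\
\omega^4&-1&-\omega^3&\omega&0
\end{pmatrix}.
\end{equation}

The matrix $B_3$ is Hermitian, and the sums of its principal minors are
\begin{equation}
(m_1,\dots,m_5)=\Bigl(\sqrt5,\ -10,\ 5-5\sqrt5,\ 20+5\sqrt5,\ -\tfrac12(25+5\sqrt5)\Bigr).
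\end{equation}
It follows that
\begin{equation}
25^2e_2=m_2^2-2m_1m_3+2m_4=190,\qquad
25^3e_3=m_3^2-2m_2m_4+2m_1m_5=525+25\sqrt5 .
\end{equation}

The matrix $S=B_0B_0^\dagger$ has diagonal $(9,4,4,4,4)$, and
\begin{equation}
\sum_{x>0}|S_{x0}|^2=34,\qquad
\sum_{x>y>0}|S_{xy}|^2=16,\qquad
2\re\sum_{x>y>z}S_{xy}S_{yz}S_{zx}=110-10\sqrt5 .
\end{equation}
Summing its principal minors gives $25^2e_2=240-50=190$ and
\begin{equation}
25^3e_3=1120-12\cdot34-17\cdot16+110-10\sqrt5=550-10\sqrt5 .
\end{equation}

Finally, the Galois map $\omega\mapsto\omega^2$ commutes with complex conjugation and reverses the sign of $\sqrt5$. It sends $A_\kappa$ to another cubic state in the Bell basis. This supplies the two remaining values in eq.~(\ref{eq:new}).

\section{Conclusions}
\label{sec:conclusions}

We have determined the lower Pareto frontier of two qutrits exactly, by proving that the Schmidt state is optimal for every spectrum. On the upper frontier, we showed that $\ln[d^4/(2d^2-1)]$ is a strict local maximum of the magic for every odd prime $d$, with a radius of optimality independent of $d$. For qutrits, the eighteen known spectra exhaust all MUB fiducial states. For ququints, the known list was incomplete, and at least ten inequivalent spectra occur.

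These results fall short of a proof of eq.~(\ref{eq:conj}), because a more magical state far from every cubic state is not excluded. For two qutrits, such a state would need $1/3<C^2<13/15$ after every Clifford transformation, and it would have to lie outside all $233\,280$ balls of Result~3. Other open questions are the exact number of spectra of MUB fiducial states for $d\ge5$, and the optimality of Schmidt states in those dimensions. The reduction to positive matrices in Section~\ref{sec:lower} holds for any $d$ and is a natural starting point for the latter.

\appendix
\section{Positivity of the gap}
\label{app}

We show that the right-hand side of eq.~(\ref{eq:gap}) is positive for $0<\epsilon\le\min(3,t^2-1)$.

\subsection{The range $t\ge13/4$}

Here $(6-t)(t+2)\le15$, so eq.~(\ref{eq:constraints}) gives
\begin{equation}
H^2-H_0^2\ge2H_0(H-H_0)\ge-30\epsilon .
\end{equation}
With the first bound in eq.~(\ref{eq:Theta}),
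\begin{equation}
\Delta/\epsilon\ge16t^4-72t^2+32+(20t^4-48t^2-64t)\,\epsilon-16\nu^2\epsilon^2-16\nu^3\epsilon^{3/2}.
\end{equation}
This is concave in $\epsilon$ and positive at $\epsilon=0$. At $\epsilon=3$ it equals
\begin{equation}
76t^4-360t^2-192t-256-48\sqrt3\,(t^2+2)^{3/2}.
\end{equation}
This expression exceeds $94$ at $t=13/4$, and its ratio to $t^4$ increases with $t$. Hence $\Delta>0$.

\subsection{The range $1\le t\le13/4$}

Define
\begin{equation}
\delta=\epsilon-\tfrac13(t-1)^2,\qquad q=3t^2+4t+2,\qquad
E=-3t^3+21t^2+12t-\tfrac{21}2-K .
\end{equation}
We first show that
\begin{equation}
E>E_0\equiv14\min(t,2).
\label{eq:E}
\end{equation}
For $t\le2$, we use $\epsilon\le t^2-1$ and $\nu\sqrt\epsilon\le(\nu^2+\epsilon)/2\le t^2+\frac12$ to get
\begin{equation}
E\ge-2t^4-3t^3+\tfrac{35}2t^2+12t-\tfrac{19}2 .
\end{equation}
This is concave on $[1,2]$, with endpoint values $15$ and $57/2$.

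For $2\le t\le13/4$, convexity of $\nu$ gives $\sqrt3\,\nu\le\frac32t+\frac43$. Together with $\epsilon\le3$, this yields
\begin{equation}
E\ge-\tfrac92t^3+\tfrac{50}3t^2+9t-\tfrac{115}6 .
\end{equation}
This is concave on the interval and exceeds $29$ at both ends, which proves eq.~(\ref{eq:E}).

Next let $H_*=t(4-t)^2/3\ge0$ and
\begin{equation}
H_1=t+2-(6-t)\epsilon=H_*-(6-t)\delta,\qquad
H_2=t(4R-t^2)=H_*+4t\delta .
\end{equation}

Suppose that $\delta\le0$, so that $H_1\ge0$. For $c\ge0$, the function $h\mapsto\max(h-c,0)^2-h^2$ is non-increasing on $h\ge0$. Equation~(\ref{eq:constraints}) therefore gives $H^2-H_0^2\ge H_1^2-(t+2)^2$. Inserting this and the second bound of eq.~(\ref{eq:Theta}) into eq.~(\ref{eq:gap}), we find
\begin{equation}
\Delta/16\ge(t-1)^2q\,\epsilon+(E-3q)\epsilon^2=E\epsilon^2-3q\,\epsilon\delta>0 .
\end{equation}

Suppose instead that $\delta>0$. Then $H\ge H_2\ge0$, so $H^2-H_0^2\ge H_2^2-(t+2)^2$. This adds $\frac14t^2(H_2^2-H_1^2)$ to the previous expression:
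\begin{equation}
\Delta/16\ge E\epsilon^2-3q\,\epsilon\delta+c_1\delta+c_2\delta^2
>c_1\delta+\Bigl(c_2-\frac{9q^2}{4E_0}\Bigr)\delta^2 ,
\label{eq:last}
\end{equation}
where
\begin{equation}
c_1=\tfrac12t^3(t+2)(4-t)^2\ge0,\qquad c_2=\tfrac34t^2(t+2)(5t-6).
\end{equation}

For $t\ge2$ we have $q\le\frac{11}2t^2$ and $c_2\ge3t^4$. Hence $9q^2/112\le c_2$, and eq.~(\ref{eq:last}) gives $\Delta>0$.

For $t\le2$ we have $q\le11t$, so $9q^2/(56t)\le20t$. If $c_2\ge20t$ we are done. Otherwise, since $\delta\le t^2-1$, it suffices to show that $c_1\ge(20t-c_2)(t^2-1)$. With $s=t-1\in[0,1]$,
\begin{align}
\frac4t\bigl[c_1-(20t-c_2)(t^2-1)\bigr]&=54-88s-11s^2+119s^3+85s^4+17s^5\nonumber\\
&\ge54-99s+119s^3 .
\end{align}
The last expression is positive, because the arithmetic--geometric mean inequality gives $27+27+119s^3\ge132s$. This completes the proof.

\end{document}
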